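\documentclass[12pt]{amsart}
\usepackage{amssymb,mathtools,enumitem,hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\mc}{\mathcal}
\newcommand{\W}{\mathcal{W}}
\newcommand{\wti}{\widetilde}
\DeclareMathOperator{\area}{Area}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hess}{Hess}

\title[Compactness and Jacobi fields]{Compactness and Jacobi fields for free boundary minimal hypersurfaces: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53A10, 53C42}
\keywords{free boundary minimal hypersurfaces, compactness, Jacobi fields, maximum principle}

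\begin{document}

\begin{abstract}
Guang, Wang and Zhou proved that possibly improper free boundary minimal hypersurfaces with bounded area and Morse index subconverge smoothly away from finitely many points, and that a limit of multiplicity one carries a non-trivial Jacobi field. We give a short proof of both statements. All singularities of the limit are removed by one application of Allard's interior theorem. The Jacobi field is obtained from two explicit barriers and the classical Harnack inequality, with no bound on index, area or dimension.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $M^{n+1}$ is a compact Riemannian manifold with smooth boundary, and $n\ge2$. A \emph{free boundary minimal hypersurface} (FBMH) is a smooth embedded minimal hypersurface $\Sigma\subset M$ whose boundary lies in $\partial M$ and which is orthogonal to $\partial M$ along that boundary. These are the critical points of area when the boundary may slide on $\partial M$, and their study goes back to Courant \cite{Cou}. If $\partial M$ is not mean convex, the interior of a FBMH can touch $\partial M$. The min-max theory of Li--Zhou \cite{LZ} allows this, so index estimates for min-max hypersurfaces \cite{GLWZ} need a compactness theory that allows it too.

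The \emph{touching set} of $\Sigma$ is $\mc S(\Sigma)=\operatorname{int}(\Sigma)\cap\partial M$, and the \emph{proper subset} is $\mc R(\Sigma)=\Sigma\setminus\mc S(\Sigma)$. Let $\mc M(I,C_0)$ consist of the compact FBMHs with area at most $C_0$ and Morse index on the proper subset at most $I$. Our aim is a short proof of the two main theorems of Guang--Wang--Zhou \cite{GWZ}. The first is compactness.

\begin{theorem}\label{thm:cpt}
Let $2\le n\le6$ and $\Sigma_k\in\mc M(I,C_0)$. There are $\Sigma\in\mc M(I,C_0)$ and $\W\subset\Sigma$ with $\#\W\le I$ such that a subsequence of $\Sigma_k$ converges to $\Sigma$ smoothly in $M\setminus\W$, with finite multiplicity.
\end{theorem}

The second says that limits of multiplicity one are degenerate.

\begin{theorem}\label{thm:jac}
Let $\Sigma_k$ and $\Sigma$ be compact FBMHs, with $\Sigma_k\ne\Sigma$ for large $k$. Suppose that $\Sigma_k\to\Sigma$ smoothly and with multiplicity one in $M\setminus\W$, where $\W$ is finite.
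\begin{enumerate}
\item For two-sided $\Sigma$, there is a non-trivial Jacobi field on $\Sigma$.
\item For one-sided $\Sigma$, there is one on the two-sided double cover $\wti\Sigma$.
\end{enumerate}
\end{theorem}

\begin{remark}
In \cite[Theorem 1.2]{GWZ} it is also assumed that $n\le6$ and $\Sigma_k\in\mc M(I,C_0)$, and the key step of that proof uses these hypotheses. We do not need them. Limits of higher multiplicity are the subject of a separate theorem of Wang \cite{Wa}, which we do not reprove.
\end{remark}

We briefly recall earlier work. For closed minimal hypersurfaces, compactness was proved by Choi--Schoen \cite{CS} for surfaces of bounded genus in positive Ricci curvature. Under an area bound, it was proved by Schoen--Simon--Yau \cite{SSY} and Schoen--Simon \cite{SS} in the stable case, and by Sharp \cite{Sh} for bounded index. The free boundary counterparts are due to Fraser--Li \cite{FL}, Guang--Li--Zhou \cite{GLZ} and Ambrozio--Carlotto--Sharp \cite{ACS}. The last paper treats sequences without touching points, and constructs Jacobi fields when the limit has none either. It also points out the remaining difficulty: a half-catenoid can collapse to a touching point of the limit, even with multiplicity one. This case was resolved in \cite{GWZ}, whose argument is used again in \cite{Wa}. Recently Bellettini--Li--Parise--Sarnataro \cite{BLPS} proved compactness in all dimensions, for hypersurfaces that are stable also across the touching set.

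\vspace{1em}
We now describe the proofs. For Theorem \ref{thm:cpt}, the blow-up proof of the curvature estimate is that of \cite{GLZ,GWZ}, and the use of the index to count concentration points goes back to \cite{Sh}. We include both. The simplification is in the removal of singularities. In \cite{GWZ} this is split into three cases, which use the removable singularity theorems of \cite{SS} and \cite{ACS} and a further tangent cone analysis. We use neither theorem and treat all points together. In Fermi coordinates, the estimate $|A|\le C/|y|$ bounds the \emph{Euclidean} mean curvature. So Allard's interior theorem applies to each end at the puncture, after a reflection if the end has boundary. The idea of reflecting is due to Gr\"uter--Jost \cite{GJ}.

For Theorem \ref{thm:jac}, we normalize the height of $\Sigma_k$ over $\Sigma$, as in \cite{Si87,Sh,ACS}. We keep the outline of \cite{GWZ} at a touching point: bound the height from above, show that it is not negative on a whole small sphere, and apply a Harnack inequality. Each of the three steps becomes elementary.
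\begin{enumerate}[label=(\roman*)]
\item A paraboloid replaces the minimal foliations of \cite{Wh} and \cite{ACS}.
\item The sign of the height was obtained in \cite{GWZ} from the index bound, a covering argument and curvature estimates at intermediate scales. Here it follows by maximizing $z+|x|^{-2n}/(2n)$, where $z$ is the height and $x$ the horizontal position. This barrier is in the spirit of Hopf's lemma and of the half-space theorem of Hoffman--Meeks \cite{HM}.
\item The linear Harnack inequality replaces the gradient estimate for pairs of minimal graphs in the appendix of \cite{GWZ}.
\end{enumerate}
No result of \cite{GWZ} is used.

Section \ref{S:pre} fixes notation and states the classical results we quote. Sections \ref{S:curv} and \ref{S:cpt} prove Theorem \ref{thm:cpt}. Section \ref{S:jac}, which is independent of them, proves Theorem \ref{thm:jac}.

\section{Preliminaries}\label{S:pre}

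We regard $M$ as a domain in a closed manifold $\wti M$, and write $\nu$ for the inward unit normal of $\partial M$. A FBMH in a relatively open set $U$ is always relatively closed in $U$. It may be disconnected or have touching points.

An \emph{adapted chart} $y=(y_0,\dots,y_n)$ at $p$ consists of normal coordinates if $p\notin\partial M$, and of Fermi coordinates with $y_0=\dist(\cdot,\partial M)$ if $p\in\partial M$. It identifies $M$ near $p$ with a neighborhood of $0$ in $E$, where $E=\R^{n+1}$ or $E=\HH=\{y_0\ge0\}$. The metric is Euclidean up to $O(|y|)$, and $\nu=\partial_0$.

\subsection{Stability and the Morse index}
The second variation of a FBMH $\Gamma$ is
\[
Q(v,v)=\int_\Gamma\big(|\nabla^\perp v|^2-\Ric(v,v)-|A|^2|v|^2\big)-\int_{\partial\Gamma}h(v,v),
\]
where $A$ and $h$ are the second fundamental forms of $\Gamma$ and $\partial M$. The \emph{index} of $\Gamma$ is the index of $Q$ on normal fields compactly supported in $\mc R(\Gamma)$, and \emph{stable} means index zero. Thus nothing is assumed about variations that move the touching set. If $\Gamma$ is unstable in $j$ disjoint open sets, its index is at least $j$.

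If $\Gamma$ has a unit normal $\mathbf n$, a \emph{Jacobi field} is a function $u\in C^\infty(\Gamma)$ with
\begin{equation}\label{eq:jacobi}
\Delta u+(\Ric(\mathbf n,\mathbf n)+|A|^2)u=0\ \text{ on }\Gamma,\qquad \partial_\eta u=h(\mathbf n,\mathbf n)u\ \text{ on }\partial\Gamma,
\end{equation}
where $\eta$ is the outward conormal.

Since $n\ge2$, points have zero capacity. That is, if $\Gamma$ is compact and $\W$ is finite, there are smooth functions $0\le\chi_j\le1$ vanishing near $\W$ such that
\begin{equation}\label{eq:cut}
\chi_j\to1\ \text{ pointwise on }\Gamma\setminus\W,\qquad\int_\Gamma|\nabla\chi_j|^2\to0.
\end{equation}

\subsection{Convergence}
We say that $\Gamma_k\to\Gamma$ \emph{smoothly in $U$} if, near each point of $U$ and for large $k$, $\Gamma_k$ consists of a fixed finite number of graphs over $\Gamma$ which tend to $\Gamma$ in $C^\infty$. This number is the \emph{multiplicity}; it is zero off $\Gamma$. Near $\partial\Gamma$, graphs are taken along a vector field tangent to $\partial M$.

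\begin{lemma}\label{lem:conv}
Let $U$ be relatively open in $M$ or $E$, and let $g_k\to g$ be smoothly converging metrics. Let $\Gamma_k$ be FBMHs for $g_k$ in open sets exhausting $U$. Suppose they have index at most $I$, and locally uniformly bounded area and curvature. Then a subsequence converges smoothly in $U$ to a FBMH $\Gamma$ of index at most $I$.
\end{lemma}

\begin{proof}
Locally $\Gamma_k$ consists of boundedly many disjoint sheets. Each is a graph with uniform estimates over a disc, or over a half-disc orthogonal to the ambient boundary. By Arzel\`a--Ascoli we may assume that the sheets converge (cf.\ \cite[Theorem 6.1]{GLZ}). Two limit discs, or two limit half-discs, cannot cross. If they meet, they coincide by the strong maximum principle or Hopf's lemma. A limit disc and a limit half-disc cannot share a point of the ambient boundary. Indeed, the disc would be tangent to that boundary, so the approximating half-disc would start weakly below the approximating disc and end above it. Hence $\Gamma$ is embedded.

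Limits of touching points of $\Gamma_k$ are touching points of $\Gamma$, because the tangent planes converge. So a normal field compactly supported in $\mc R(\Gamma)$ lifts, for large $k$, to one compactly supported in $\mc R(\Gamma_k)$. After dividing the lifts by the square root of the multiplicity, their second variations converge to $Q$. This gives the index bound.
\end{proof}

The position field of an adapted chart at $p$ is tangent to $\partial M$, and near $p$ it has positive divergence along every hyperplane. By the first variation formula,
\begin{equation}\label{eq:small}
\text{a small neighborhood of $p$ contains no non-empty compact FBMH.}
\end{equation}
Suppose compact FBMHs $\Sigma_k$ converge to $\Gamma$ smoothly off a finite set $\W$. By \eqref{eq:small}, each point of $\W\setminus\overline\Gamma$ has a neighborhood that $\Sigma_k$ eventually misses. We always discard such points. Then $\W\subset\overline\Gamma$, and $\Sigma_k\to\overline\Gamma$ in Hausdorff distance.

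\subsection{Classical results}
The interior monotonicity formula and its boundary version \cite[Theorem 3.4]{GLZ} give $\Lambda=\Lambda(M,C_0)$ such that every compact FBMH $\Gamma$ of area at most $C_0$ satisfies
\begin{equation}\label{eq:area}
\area(\Gamma\cap B_s(q))\le\Lambda s^n\qquad\text{for all $q\in M$ and $s>0$.}
\end{equation}
Besides this and standard elliptic theory, we use two Euclidean theorems.

\begin{theorem}[\cite{SSY,SS} for (a), \cite{Sim} for (b)]\label{thm:bern}
Let $2\le n\le6$. A two-sided, stable, embedded minimal hypersurface without boundary is totally geodesic if it is
\begin{enumerate}[label=(\alph*)]
\item closed in $\R^{n+1}$ with Euclidean area growth, or
\item closed in $\R^{n+1}\setminus\{0\}$ and invariant under dilations.
\end{enumerate}
\end{theorem}

\begin{theorem}[\cite{Al}; see also \cite{Si83}]\label{thm:allard}
Let $V$ be an integral $n$-varifold in a neighborhood of $0\in\R^{n+1}$, with bounded generalized mean curvature. Every blow-up limit of $V$ at $0$ is a cone. If $V$ has density one at $0$, then its support is a $C^{1,\alpha}$ hypersurface near $0$.
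\end{theorem}

\section{Curvature estimates}\label{S:curv}

In this section and the next, $2\le n\le6$. The following lemma identifies all the blow-up limits that we shall meet.

\begin{lemma}\label{lem:flat}
Let $S$ be a stable FBMH in $E$ with Euclidean area growth, or a stable dilation-invariant FBMH in $E\setminus\{0\}$. Then $S$ is totally geodesic.
\end{lemma}

\begin{proof}
Suppose $E=\HH$. The function $y_0\ge0$ is harmonic on $S$, so a component with a touching point lies in $\partial\HH$. Discard such components. The rest satisfies the stability inequality for all compactly supported variations, with no boundary term. Its double across $\partial\HH$ is a smooth embedded minimal hypersurface. The double is stable, as one sees by adding the inequalities for its two halves.

So we may assume $E=\R^{n+1}$. A closed hypersurface of the simply connected space $\R^{n+1}$ or $\R^{n+1}\setminus\{0\}$ is two-sided, and Theorem \ref{thm:bern} applies.
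\end{proof}

\begin{proposition}\label{prop:curv}
Let $0<r\le1$, and let $\Gamma\ni q$ be a stable FBMH in $B_{2r}(q)\subset M$ satisfying \eqref{eq:area}. Then $|A|(q)\le C(M,\Lambda)/r$.
\end{proposition}

\begin{proof}
Otherwise there are examples with $r_k|A_k|(q_k)\to\infty$. Let $q_k'$ maximize $|A_k|\,(r_k-\dist(\cdot,q_k))$ on $\Gamma_k\cap\overline{B_{r_k}(q_k)}$. Put $\lambda_k=|A_k|(q_k')$ and $s_k=r_k-\dist(q_k',q_k)$. Then $\lambda_ks_k\to\infty$, and $|A_k|\le2\lambda_k$ on $B_{s_k/2}(q_k')$.

Pass to a subsequence and use an adapted chart at $\lim q_k'$. Dilate by $\lambda_k$ about $q_k'$, or about its projection to $\partial M$ if $\lambda_k\dist(q_k',\partial M)$ stays bounded. Lemma \ref{lem:conv} yields a stable FBMH in $\R^{n+1}$ or $\HH$ with Euclidean area growth and with $|A|=1$ at some point. This contradicts Lemma \ref{lem:flat}.
\end{proof}

\section{Compactness}\label{S:cpt}

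\begin{proof}[Proof of Theorem \ref{thm:cpt}]
\textbf{Step 1}: \emph{Convergence away from at most $I$ points.}

Suppose that, along a subsequence, there are points $q_k^i\in\Sigma_k$, $1\le i\le j$, which converge to distinct points $p_i$ and satisfy $|A_k|(q_k^i)\to\infty$. By Proposition \ref{prop:curv}, $\Sigma_k$ is eventually unstable in each of $j$ disjoint balls about the $p_i$. So $j\le I$.

Choose the subsequence with $j$ maximal, and put $\W=\{p_1,\dots,p_j\}$. The curvatures are then locally uniformly bounded off $\W$. By Lemma \ref{lem:conv}, a further subsequence converges smoothly in $M\setminus\W$ to a FBMH $\Sigma^\circ$ of index at most $I$. It has area at most $C_0$ and satisfies \eqref{eq:area}, and $\W\subset\overline{\Sigma^\circ}$. Put $\Sigma=\Sigma^\circ\cup\W$.

\vspace{.5em}
\textbf{Step 2}: \emph{Blow-ups at a point $p\in\W$ are flat.}

Work in an adapted chart at $p$. The hypersurface $\Sigma^\circ$ is stable in some punctured ball $\{0<|y|<\epsilon\}$, since otherwise it would be unstable in infinitely many disjoint annuli. Proposition \ref{prop:curv} gives $|A|\le C/|y|$ near $p$. The metric is Euclidean up to $O(|y|)$, so the Euclidean mean curvature of $\Sigma^\circ$ satisfies
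\[
|H_{\rm euc}|\le C(1+|y||A|)\le C.
\]

Let $\Gamma$ be a union of components of $\Sigma^\circ\cap\{0<|y|<\epsilon\}$. Let $V_\Gamma$ be the Euclidean varifold of $\Gamma$ if $\partial\Gamma=\emptyset$, and otherwise the sum of this varifold and its reflection across $\partial\HH$. In the second case the two conormals are $\pm\partial_0$, so the boundary terms in the first variation cancel. Cutting off at distance $s$ from the origin costs $O(s^{n-1})$, by \eqref{eq:area}. Hence $V_\Gamma$ has bounded generalized mean curvature in the full ball $\{|y|<\epsilon\}$.

Let $r_i\to0$. By Lemma \ref{lem:conv}, a subsequence of $r_i^{-1}\Sigma^\circ$ converges smoothly in $E\setminus\{0\}$ to a stable FBMH $P$. It is a cone by Theorem \ref{thm:allard}, and so it is totally geodesic by Lemma \ref{lem:flat}. Each component of $P$ is therefore a hyperplane through $0$, or a half-hyperplane through $0$ orthogonal to $\partial\HH$, with the origin removed. Any two such sets meet, because $n\ge2$. So $P$ has at most one component.

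\vspace{.5em}
\textbf{Step 3}: \emph{$\Sigma$ is smooth at $p$.}

By Step 2, the restrictions of $|y|$ to $\Sigma^\circ$ and to $\partial\Sigma^\circ$ have no critical points near $p$. After shrinking $\epsilon$, each component $\Gamma$ of $\Sigma^\circ\cap\{0<|y|<\epsilon\}$ is thus a product of an interval and a compact connected slice $\Gamma\cap\{|y|=s\}$.

Fix $r_i$ and $P$ as in Step 2. For large $i$, the slice $r_i^{-1}\Gamma\cap\{|y|=1\}$ is a connected covering of the sphere or hemisphere $P\cap\{|y|=1\}$. It is embedded, so its sheets are ordered by height, and hence there is only one. Thus $r_i^{-1}\Gamma\to P$ with multiplicity one. In particular, $\Gamma$ has boundary exactly when $P$ does, and $V_\Gamma$ has density one at $0$.

By Theorem \ref{thm:allard}, $\Gamma\cup\{p\}$ is near $p$ a $C^{1,\alpha}$ graph over $\overline P$, tangent to $\overline P$ at $0$. The graph function solves the minimal surface equation of $M$ away from $0$, with the natural boundary condition if $P$ has boundary. Its gradient is bounded, so it is a weak solution across $0$, and therefore smooth.

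Two different components would give strictly ordered solutions on a punctured disc or half-disc which agree to first order at $0$. The strong maximum principle or Hopf's lemma excludes this. So there is exactly one component, and $\Sigma$ is a compact embedded FBMH.

\vspace{.5em}
\textbf{Step 4}: \emph{The index bound.}

Let $Q$ be negative definite on a finite-dimensional space of normal fields compactly supported in $\mc R(\Sigma)$. By \eqref{eq:cut}, $Q(\chi_jv,\chi_jv)\to Q(v,v)$ uniformly on the unit sphere of this space. For large $j$, the fields $\chi_jv$ form a negative space of the same dimension for $\Sigma^\circ$. That dimension is at most $I$, so $\Sigma\in\mc M(I,C_0)$.
\end{proof}

\section{Existence of Jacobi fields}\label{S:jac}

In this section $n\ge2$ is arbitrary.

\subsection{Main theorem}
\begin{proof}[Proof of Theorem \ref{thm:jac}]
As noted after \eqref{eq:small}, we may assume that $\W\subset\Sigma$ and that $\Sigma_k\to\Sigma$ in Hausdorff distance. The whole argument takes place in a tubular neighborhood of $\Sigma$. If $\Sigma$ is one-sided, we lift everything to the double cover of that neighborhood. So assume that $\Sigma$ has a unit normal $\mathbf n$.

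Extend $\mathbf n$ to a vector field on $\wti M$ which is tangent to $\partial M$ near $\partial\Sigma$. Its flow gives coordinates $(x,z)\in\Sigma\times(-\delta,\delta)$ on a set containing $\Sigma_k$ for large $k$. Over each compact subset of $\Sigma\setminus\W$, the hypersurface $\Sigma_k$ is eventually a graph $z=u_k(x)$, and $u_k\to0$ smoothly. Integrate the linearized equation and boundary condition along the segment from $0$ to $u_k$. This shows that $u_k$ solves a linear problem
\begin{equation}\label{eq:lin}
L_ku_k=0\ \text{ on }\Sigma,\qquad B_ku_k=0\ \text{ on }\partial\Sigma,
\end{equation}
whose coefficients converge to those of \eqref{eq:jacobi}, locally smoothly off $\W$.

At each $p\in\W$ choose coordinates $x=(x_1,\dots,x_n)$ on $\Sigma$, centered and orthonormal at $p$, with $\Sigma=\{x_1\ge0\}$ if $p\in\partial\Sigma$. The metric in the coordinates $(x,z)$ is then Euclidean at $p$. Fix $\epsilon$ and $\delta$ small. In particular the discs $\{|x|\le2\epsilon\}$ are disjoint, and \eqref{eq:small} applies to the cylinders over them. Let $\Omega$ be the complement in $\Sigma$ of the discs $\{|x|<\epsilon\}$, and put
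\[
t_k=\max_\Omega|u_k|.
\]
If $t_k=0$, then $\Sigma\subset\Sigma_k$ by unique continuation. The remaining components of $\Sigma_k$ lie in the cylinders, so there are none by \eqref{eq:small}. Since $\Sigma_k\ne\Sigma$, we conclude that $t_k>0$ for large $k$.

\vspace{.5em}
\textit{Claim A: there is a constant $C$ such that, for every compact $\Omega'\subset\Sigma\setminus\W$, we have $|u_k|\le Ct_k$ on $\Omega'$ for large $k$.}
\vspace{.5em}

Assume this. By \eqref{eq:lin} and Schauder estimates, a subsequence of $u_k/t_k$ converges locally smoothly on $\Sigma\setminus\W$. The limit $u$ solves \eqref{eq:jacobi} there, with $|u|\le C$ and $\max_\Omega|u|=1$. Testing the equation with $\chi_j^2u$ gives
\[
Q(\chi_ju,\chi_ju)=\int_\Sigma u^2|\nabla\chi_j|^2\to0,
\]
so $u\in H^1(\Sigma)$. Testing with $\chi_j\phi$, for $\phi\in C^\infty(\Sigma)$, then shows that $u$ is a weak solution of \eqref{eq:jacobi} on all of $\Sigma$. Hence $u$ is a smooth non-trivial Jacobi field. It remains to prove Claim A.
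\end{proof}

\subsection{Proof of Claim A}
Fix $p\in\W$. For $0<r\le\epsilon$ write
\[
S_r=\Sigma\cap\{|x|=r\},\qquad\Sigma_k(r)=\Sigma_k\cap\{|x|\le r\}.
\]
If $p\in\mc S(\Sigma)$, we choose the sign of $z$ near $p$ so that $\nu(p)=\partial_z$. Since $\Sigma\subset M$ is tangent to $\partial M$ at $p$, we then have locally
\begin{equation}\label{eq:horn}
M=\{z\ge b(x)\},\qquad-K|x|^2\le b(x)\le0,\qquad\nu(z)>0.
\end{equation}

We need two inequalities for $z$. On any minimal hypersurface $\Gamma$, we have $\Delta_\Gamma z=\tr_{T\Gamma}\Hess z$. The right side is a smooth function of the point and the tangent plane, and it vanishes on the tangent planes of $\Sigma$. Also, $\nu(z)$ vanishes on $\partial\Sigma$. Therefore
\begin{equation}\label{eq:z}
\begin{aligned}
|\Delta_{\Sigma_k}z|&\le C\big(|z|+|\nabla^{\Sigma_k}z|\big)&&\text{on }\Sigma_k,\\
|\nu(z)|&\le C|z|&&\text{on }\partial\Sigma\times(-\delta,\delta),
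\end{aligned}
\end{equation}
with $C$ independent of $k$. We shall also use that $\nu$ is the inward conormal of $\Sigma_k$. So a function $F$ with $\nu(F)>0$ cannot have a local maximum on $\Sigma_k$ at a point of $\partial\Sigma_k$.

\vspace{.5em}
\textit{Claim B: for $0<r\le\epsilon$ and large $k$,
\[
z\le2\max_{S_r}u_k^+\qquad\text{on }\Sigma_k(r).
\]
If $p\notin\mc S(\Sigma)$, the same holds with $-z$ and $-u_k$ in place of $z$ and $u_k$.}

\begin{proof}[Proof of Claim B]
Let $\psi=1-|x+re_1|^2/(8r^2)$. On $\{|x|\le r\}$ we have $\frac12\le\psi\le1$ and $|\nabla\psi|\le C/r$. The Euclidean Hessian of $|x+re_1|^2$ has trace at least $2(n-1)$ on every hyperplane, and $\partial_1|x+re_1|^2=2r$ where $x_1=0$. As $\epsilon$ and $\delta$ are small, it follows that
\[
\Delta_{\Sigma_k}\psi\le-\frac1{8r^2},\qquad\text{and, if $p\in\partial\Sigma$,}\quad\nu(\psi)\le-\frac1{8r}\ \text{ on }\{x_1=0\}.
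\]

Let $t$ be the maximum of $z/\psi$ on $\Sigma_k(r)$, attained at $q$. We may assume $t>0$. Then $F=z-t\psi$ attains its maximum $0$ at $q$, and $0<z(q)\le t$. Suppose $|x(q)|<r$.

If $q\notin\partial\Sigma_k$, then $|\nabla^{\Sigma_k}z|=t|\nabla^{\Sigma_k}\psi|\le Ct/r$ at $q$. By \eqref{eq:z},
\[
\Delta_{\Sigma_k}F(q)\ge-\frac{Ct}r+\frac t{8r^2}>0,
\]
which is impossible at a maximum.

If $q\in\partial\Sigma_k$, then $q$ is a point of $\partial M$ with $z>0$. In view of \eqref{eq:horn}, this forces $p\in\partial\Sigma$ and $x_1(q)=0$. Then \eqref{eq:z} gives $\nu(F)\ge-Ct+t/(8r)>0$ at $q$, which is also impossible.

Thus $|x(q)|=r$, and $z\le t\le2\max_{S_r}u_k$ on $\Sigma_k(r)$. The sign of $z$ played a role only at touching points, which gives the last assertion.
\end{proof}

The next claim is what prevents the limit $u$ from having a negative pole at a touching point.

\vspace{.5em}
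\textit{Claim C: if $p\in\mc S(\Sigma)$ and $0<r\le\epsilon$, then $\max_{S_r}u_k\ge0$ for large $k$.}

\begin{proof}[Proof of Claim C]
Suppose that $u_k<0$ on $S_r$ along a subsequence. By Claim B, $z\le0$ on $\Sigma_k(r)$. Equality cannot occur on $\partial\Sigma_k$, since $\nu(z)>0$. At an interior point, equality and the strong maximum principle would make $\Sigma_k$ coincide with $\Sigma$ out to $S_r$. So by \eqref{eq:horn},
\[
-K|x|^2\le z<0\qquad\text{on }\Sigma_k(r).
\]
In particular $d_k=\min_{\Sigma_k(r)}|x|$ is positive. The convergence off $\W$ gives $d_k\to0$.

Dilate by $1/d_k$. The metrics converge smoothly to the Euclidean one, and $\nu\to\partial_z$. Let $\Gamma_k$ be the part of the dilated hypersurface where $|x|\le2$. It lies in $\{|x|\ge1,\ |z|\le4Kd_k\}$ and meets $\{|x|=1\}$. Let $q_k$ be a maximum point on $\Gamma_k$ of
\[
F=z+\frac{|x|^{-2n}}{2n}.
\]
Since $z\to0$ uniformly on $\Gamma_k$, a subsequence of $q_k$ converges to a point $(e,0)$ with $|e|=1$. For large $k$, the point $q_k$ is not on the free boundary, because $\nu(F)\to1$ there. It is therefore an interior maximum, and
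\[
T_{q_k}\Gamma_k=(\nabla F)^\perp,\qquad\tr_{T_{q_k}\Gamma_k}\Hess F=\Delta_{\Gamma_k}F\le0.
\]

Let $k\to\infty$. At $(e,0)$, the Euclidean gradient of $F$ is $\partial_z-e$. Its orthogonal complement is spanned by $(e+\partial_z)/\sqrt2$ and the $n-1$ horizontal directions orthogonal to $e$. The Euclidean Hessian of $F$ has eigenvalue $2n+1$ on $e$, eigenvalue $0$ on $\partial_z$, and eigenvalue $-1$ on those $n-1$ directions. So the traces converge to
\[
\frac{2n+1}2-(n-1)=\frac32>0,
\]
a contradiction.
\end{proof}

We can now prove Claim A. If $p\notin\mc S(\Sigma)$, Claim B with $r=\epsilon$ gives $|z|\le2t_k$ on $\Sigma_k(\epsilon)$, which is enough.

Let $p\in\mc S(\Sigma)$ and $0<r\le\epsilon$. By Claim B and the definition of $t_k$, the function $w_k=2-u_k/t_k$ is non-negative on $\{r/4\le|x|\le2r\}$ for large $k$. It solves $L_kw_k=2L_k1$. Once $k$ is large, the ellipticity and coefficient bounds of $L_k$ on this annulus are independent of $r$. Dilate by $1/r$ and apply the inhomogeneous Harnack inequality \cite[Theorems 8.17 and 8.18]{GT} on the connected set $A_r=\{r/2\le|x|\le r\}$. This gives
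\[
\max_{A_r}w_k\le C\Big(\min_{A_r}w_k+1\Big),
\]
with $C$ independent of $r$. By Claim C, the minimum is at most $2$. Hence $|u_k|\le(3C+2)t_k$ on $A_r$ for large $k$. Finitely many of these annuli cover any compact subset of $\{0<|x|\le\epsilon\}$. This proves Claim A, and with it Theorem \ref{thm:jac}. \qed

\end{document}
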